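\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{\bf tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\hW}{\hat{\mathcal W}}
\newcommand{\mq}{\langle q\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the first-order trace formula\\ for regular differential operators}
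\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Nazarov, Stolyarov and Zatitskiy for the first regularized trace of a Birkhoff regular operator on a segment. Their refinement of the Tamarkin equiconvergence theorem is proved along the way. The argument also expresses the trace as a weighted sum of the orders of the boundary conditions.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Historical remarks}

Let $n\ge2$, $D=d/dx$, and let $\LL$ be the operator on $[a,b]$ defined by the expression
\begin{equation}\label{operator}
\ell=(-i)^nD^n+\sum_{k=0}^{n-2}p_k(x)D^k,\qquad p_k\in L^1([a,b]),
\end{equation}
and the boundary conditions
\begin{equation}\label{bc}
U_j(u):=P_j(D)u(a)+Q_j(D)u(b)=0,\qquad j=0,\dots,n-1.
\end{equation}
Here $P_j$, $Q_j$ are polynomials and $d_j=\max(\deg P_j,\deg Q_j)\le n-1$. Their coefficients of degree $d_j$ are denoted by $a_j$, $b_j$. All data may be complex. The conditions \eqref{bc} are normalized and Birkhoff regular \cite[Ch.~II, \S4]{Nay}.

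Let $\QQ$ be multiplication by $q\in L^1([a,b])$. We write $\lambda_N$ and $\mu_N$ for the eigenvalues of $\LL$ and $\LL+\QQ$, repeated according to algebraic multiplicity and ordered by modulus. The problem is to sum the series
$$
\sum_{N=1}^\infty\big[\mu_N-\lambda_N-\mq\big],\qquad \mq=\frac1{b-a}\int_a^bq(t)\,dt.
$$

Gelfand and Levitan \cite{GL} did this for a Sturm--Liouville operator; the subsequent development is surveyed in \cite{SadPod}. Shevchenko \cite{Sh} treated arbitrary $n$ and regular boundary conditions when $p_k=0$ and $q$ is smooth. The general formula, Theorem~\ref{main} below, is due to Nazarov, Stolyarov and Zatitskiy \cite{NSZ}. Galkovskii and Nazarov \cite{GN1,GN2} extended it to perturbations by measures. Their arguments take the formula and the estimates of \cite{NSZ} as input, and we know of no independent proof in this generality.

The proof in \cite{NSZ} has three laborious parts. The Green function is obtained by Cramer's rule, and the resulting minors are estimated in six cases. The eigenvalue sums are handled by the Lidskii theorem and a symmetrized resolvent identity, whose remainder requires extra care for $n=2$. Finally, the coefficients are computed by Abel summation of matrix series. We replace the first part by the single matrix formula \eqref{green}, the second by differentiation of the characteristic determinant of $\LL+s\QQ$ in $s$, and the third by the relation \eqref{intertwine}.

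Several ingredients are borrowed. From \cite{NSZ} we keep the contours, the comparison with the operator without lower order terms, the estimate \eqref{jordan} together with the Riemann--Lebesgue lemma, and the decomposition of $q$ in the proof of Proposition~\ref{laplace}. Building the Green function from decaying exponentials goes back to Birkhoff, see \cite[Ch.~II]{Nay}. Differentiating eigenvalue sums in a coupling constant is a classical device; for trace formulas compare \cite{Lax}. Identities like Lemma~\ref{jacobi} are familiar from the theory of functional determinants \cite{BFK,LT}, and the spectrum of the matrix $\cC$ below is known from \cite{CP}. All these steps are proved here. From the theory of boundary value problems the proofs use only the basic properties of the Green function and of the characteristic determinant \cite[Ch.~I]{Nay}.

\subsection{Notation and statement of results}

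Let $\LL_0$ be the operator $(-i)^nD^n$ with the conditions \eqref{bc}, and let $\lambda_N^0$ be its eigenvalues. The Green functions of $\LL_0-\lambda$ and $\LL-\lambda$ are $G_0(x,y,\lambda)$ and $G(x,y,\lambda)$. A sequence $R=R_l\to\infty$ is called \emph{admissible} if there is $\delta>0$ such that $\big|R_l-|\lambda_N^0|^{1/n}\big|\ge\delta$ for all $l$ and $N$. We fix any such sequence, and all limits in $R$ are taken along it.

The first statement is the equiconvergence theorem of \cite{NSZ}, with the supremum moved inside the integral.

\begin{theorem}\label{equi}
As $R\to\infty$,
$$
\int_{|\lambda|=R^n}\ \sup_{x,y\in[a,b]}|(G-G_0)(x,y,\lambda)|\,|d\lambda|\to0 .
$$
\end{theorem}

To state the trace formula we need some $n\times n$ matrices. Their rows and columns are numbered from $0$ to $n-1$. Put $\rho=e^{2\pi i/n}$ and
$$
\cA_{jk}=a_j\rho^{kd_j},\qquad \cB_{jk}=b_j\rho^{kd_j},\qquad
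\cC_{\alpha\beta}=\frac1{\rho^{\beta-\alpha}-1}\ \ (\alpha\ne\beta),\qquad \cC_{\alpha\alpha}=0.
$$
Let $\nu_1=[\frac{n+1}2]$ and $\nu_2=[\frac n2]$. For $\kappa=1,2$ let $\Pi$ be the coordinate projection onto the first $\nu=\nu_\kappa$ coordinates, let $\Pi'=I-\Pi$, and set
\begin{equation}\label{matrices}
\hW=\cA\Pi+\cB\Pi',\qquad \cP=\Pi'\cC\Pi,\qquad \cQ=\Pi\cC\Pi'.
\end{equation}
A superscript $[\kappa]$ shows the dependence on $\kappa$ when necessary. These are the matrices of \cite{NSZ}. Birkhoff regularity says that $\hW^{[1]}$ and $\hW^{[2]}$ are invertible, and the proofs use it only in this form.

\begin{theorem}\label{main}
Let $q\in L^1([a,b])$. Suppose that
$$
\psi_a(x)=\frac1{x-a}\int_a^xq(t)\,dt\quad\text{and}\quad \psi_b(x)=\frac1{b-x}\int_x^bq(t)\,dt
$$
are of bounded variation near $a$ and near $b$, respectively. Then
\begin{equation}\label{mainform}
\begin{split}
\cS(q)&:=\lim_{R\to\infty}\sum_{|\lambda_N|<R^n}\big[\mu_N-\lambda_N-\mq\big]\\
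&=\frac{\psi_a(a+)-\mq}{2n}\sum_{\kappa=1}^2\tr\big(\cP^{[\kappa]}(\hW^{[\kappa]})^{-1}\cA\big)\\
&\quad+\frac{\psi_b(b-)-\mq}{2n}\sum_{\kappa=1}^2\tr\big(\cQ^{[\kappa]}(\hW^{[\kappa]})^{-1}\cB\big).
\end{split}
\end{equation}
Moreover, for each $\kappa$,
\begin{equation}\label{sumcoeff}
\tr(\cP\hW^{-1}\cA)+\tr(\cQ\hW^{-1}\cB)=\sum_{j=0}^{n-1}d_j-\frac{n(n-1)}2 .
\end{equation}
\end{theorem}

This is Theorem~2 of \cite{NSZ}. Our wording makes explicit two conventions that are used in its proof there. Neither can be dropped.

\begin{remark}
In the arXiv version of \cite{NSZ} the right-hand side of \eqref{mainform} is printed without $\mq$, and the proof begins by assuming $\mq=0$. For $\mq\ne0$ the subtraction is needed. Indeed, for $-D^2$ with the Dirichlet conditions and $q\equiv1$ we have $\cS(q)=0$, whereas the expression without $\mq$ equals $-\frac12$.
\end{remark}

\begin{remark}
As in the proof in \cite{NSZ}, the series is summed along admissible circles, that is, with brackets. By Birkhoff's asymptotics \cite[Ch.~II, \S4]{Nay}, the numbers $|\lambda_N|^{1/n}$ form two sequences $\frac{2\pi k}{b-a}+c_\pm+o(1)$, where $c_\pm$ depend only on \eqref{bc}; the same holds for $\LL_0$. So admissible sequences exist, and brackets of at most two terms suffice. If $c_+-c_-\notin\frac{2\pi}{b-a}\mathbb Z$, then every sufficiently long partial sum occurs in \eqref{mainform} for a suitable sequence, and the series converges in the ordinary sense. In general it does not: for $\LL=(-i)^3D^3-1$ with periodic conditions on $[0,2\pi]$ and $q\equiv2$ we have $\mu_N=-\lambda_N$, so the terms are unbounded.
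\end{remark}

The proof also gives a more transparent form of the answer. Define the projections $\cE=\hW\Pi\hW^{-1}$ and the weights $w_j=\frac12\big(\cE^{[1]}_{jj}+\cE^{[2]}_{jj}\big)$. Parts 1 and 2 of the next theorem are Theorem~3 of \cite{NSZ}.

\begin{theorem}\label{sep}
Let $q$ be as in Theorem~\ref{main}, and let $\mq=0$. Then
\begin{equation}\label{weights}
\cS(q)=\frac1n\sum_{j=0}^{n-1}\Big(d_j-\frac{n-1}2\Big)\big(w_j\,\psi_a(a+)+(1-w_j)\,\psi_b(b-)\big).
\end{equation}

{\bf 1.} Let $m=[\frac n2]$, and let the conditions \eqref{bc} be almost separated: $b_j=0$ for $j<m$ and $a_j=0$ for $j\ge n-m$. Then $w_j=1$ for $j<m$, $w_j=0$ for $j\ge n-m$, and $w_m=\frac12$ if $n$ is odd.

{\bf 2.} Let the conditions \eqref{bc} be quasi-periodic: $d_j=j$ and $b_j=\vartheta a_j$ for all $j$, with $\vartheta\ne0$. Then $\cS(q)=0$.
\end{theorem}

Section~\ref{s2} contains the estimates of Green functions and the proof of Theorem~\ref{equi}. Theorems~\ref{main} and~\ref{sep} are proved in Section~\ref{s3}. Two elementary facts on Fourier integrals are placed in the Appendix.

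\section{Proof of Theorem~\ref{equi}}\label{s2}

Write $\lambda=z^n$ and
$$
S_\kappa=\Big\{z:\ \frac{(\kappa-1)\pi}n\le\arg z\le\frac{\kappa\pi}n\Big\},\qquad \gamma_\kappa=S_\kappa\cap\{|z|=R\}.
$$
As $z$ runs counterclockwise over $\gamma_1\cup\gamma_2$, the point $\lambda$ goes once around the circle $|\lambda|=R^n$. We fix $\kappa$ and omit it from the notation. The letter $C$ denotes constants independent of $R$, $z$ and the points of $[a,b]$.

For $z\in S$ let $\sigma=\sigma(z)$ be the distance from $z$ to $\partial S$. The sector $\rho^kS$ lies in the closed upper half-plane if $k<\nu$, and in the closed lower half-plane if $k\ge\nu$. Hence
\begin{equation}\label{sigma}
\Im(z\rho^k)\ge\sigma\quad(k<\nu),\qquad \Im(z\rho^k)\le-\sigma\quad(k\ge\nu).
\end{equation}
If $\phi$ is the angle between $z\in\gamma$ and the nearer end of $\gamma$, then $\sigma=R\sin\phi\ge2R\phi/\pi$. Therefore the function $\eps(z)=|z|^{-1}+e^{-\sigma(b-a)}$ satisfies
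\begin{equation}\label{jordan}
\int_\gamma\eps(z)\,|dz|\le\frac\pi n+\frac\pi{b-a}.
\end{equation}

\subsection{A matrix formula for the Green function}

Let $\Omega=\diag(1,\rho,\dots,\rho^{n-1})$. We use three diagonal matrices:
$$
K(t)=\begin{cases}e^{iz\Omega t}\,\Pi,&t\ge0,\\ -e^{iz\Omega t}\,\Pi',&t<0,\end{cases}
\qquad
\begin{aligned}
Y(x)&=e^{iz\Omega(x-a)}\Pi+e^{iz\Omega(x-b)}\Pi',\\
Z(y)&=e^{iz\Omega(b-y)}\Pi+e^{iz\Omega(a-y)}\Pi'.
\end{aligned}
$$
By \eqref{sigma}, for $z\in S$ and $x,y\in[a,b]$,
\begin{equation}\label{KYZ}
\|K(t)\|\le e^{-\sigma|t|},\qquad \|Y(x)\|\le1,\qquad \|Z(y)\|\le e^{-\sigma\min(y-a,\,b-y)}.
\end{equation}
Next, for $z\ne0$ put
\begin{gather*}
A_{jk}=(iz)^{-d_j}P_j(iz\rho^k),\qquad B_{jk}=(iz)^{-d_j}Q_j(iz\rho^k),\\
W=AY(a)+BY(b),\qquad M=W^{-1}(A\Pi'-B\Pi).
\end{gather*}
Let ${\bf e}$ be the row $(1,\dots,1)$. If a column $v(x)$ satisfies $v'=iz\Omega v$ near $a$ and near $b$, then the numbers $(iz)^{-d_j}U_j({\bf e}v)$ are the entries of $Av(a)+Bv(b)$. The entries of ${\bf e}Y(x)$ form a basis of solutions of $(-i)^nu^{(n)}=z^nu$. Thus $\det W(z)=0$ exactly when $z^n$ is an eigenvalue of $\LL_0$. For all other $z\neq0$,
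\begin{equation}\label{green}
G_0(x,y,z^n)=\frac i{nz^{n-1}}\ {\bf e}\,\big[K(x-y)+Y(x)MZ(y)\big]\,\Omega\,{\bf e}^T .
\end{equation}
To check this, fix $y\in(a,b)$. The right-hand side solves the homogeneous equation for $x\ne y$. Since $K$ jumps by $I$ at zero, the $j$-th derivative in $x$ jumps at $y$ by $\frac{i(iz)^j}{nz^{n-1}}\sum_k\rho^{k(j+1)}$. This is $0$ for $j\le n-2$ and $i^n$ for $j=n-1$, as required. The boundary conditions hold because
$$
AK(a-y)+BK(b-y)=-(A\Pi'-B\Pi)Z(y)=-WMZ(y).
$$

\subsection{Estimates of the Green function}

\begin{lem}\label{asy}
Let $\hat M=\hW^{-1}(\cA\Pi'-\cB\Pi)$. For $z\in\gamma$, $R\ge1$, we have
\begin{equation}\label{M}
\|M(z)-\hat M\|\le C\eps(z),
\end{equation}
and, for $0\le k\le n-2$,
\begin{equation}\label{G0}
|\partial_x^kG_0(x,y,z^n)|\le CR^{k+1-n}\big(e^{-\sigma|x-y|}+e^{-\sigma(y-a)}+e^{-\sigma(b-y)}\big).
\end{equation}
\end{lem}

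\begin{proof}
For $z\in S$, $|z|\ge1$, the matrices $A$, $B$, $Y(a)$, $Y(b)$ differ from $\cA$, $\cB$, $\Pi$, $\Pi'$ by $O(\eps(z))$. Hence
\begin{equation}\label{W}
W(z)=\hW+O(\eps(z)).
\end{equation}
As $W^{-1}-\hW^{-1}=W^{-1}(\hW-W)\hW^{-1}$, the estimate \eqref{M} follows once we show that $|\det W|$ is bounded away from zero on the arcs $\gamma$.

Suppose not. Then $\det W(z_l)\to0$ for some points $z_l\to\infty$ of these arcs. Put $f_l(\zeta)=\det W(z_l+\zeta)$. The shift by $\zeta$ multiplies the entries of $Y$ by factors of modulus at most $e^{|\zeta|(b-a)}$. So on every disc the $f_l$ are holomorphic and uniformly bounded for large $l$. By Montel's theorem a subsequence converges locally uniformly to an entire function $f$, and $f(0)=0$. By admissibility the $f_l$ have no zeros in $|\zeta|<\delta$, so $f\equiv0$ by Hurwitz's theorem. On the other hand, $\sigma(z_l+\zeta)\ge\sigma(\zeta)$ for $\zeta\in S$, since $S$ is a convex cone. Thus \eqref{W} gives $f(\zeta)=\det\hW+O(e^{-\sigma(\zeta)(b-a)})$, which is nonzero for large $\sigma(\zeta)$. This contradiction proves \eqref{M}.

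In particular, $M$ is bounded. Differentiation in $x$ multiplies the bracket in \eqref{green} on the left by $iz\Omega$, so \eqref{G0} follows from \eqref{KYZ}.
\end{proof}

\subsection{Adding the lower order terms}

Let $G^s$ be the Green function of $\LL+s\QQ-\lambda$, where $q\in L^1([a,b])$ is arbitrary. Theorem~\ref{equi} is contained in the following lemma, since $G^0=G$.

\begin{lem}\label{pert}
For large $R$, none of the operators $\LL+s\QQ$, $0\le s\le1$, has an eigenvalue on the circle $|\lambda|=R^n$, and
$$
\int_{|\lambda|=R^n}\ \sup_{s,x,y}|(G^s-G_0)(x,y,\lambda)|\,|d\lambda|\to0 .
$$
\end{lem}

\begin{proof}
Let $z\in\gamma$. Put $p=|q|+\sum_k|p_k|$, and consider on $L^1$ the operators
$$
\GG_0=(\LL_0-\lambda)^{-1},\qquad T=\Big(\sum_kp_kD^k+sq\Big)\GG_0 .
$$
By \eqref{G0}, $|Tf(t)|\le CR^{-1}p(t)\|f\|_1$. So $\|T\|_{L^1\to L^1}\le\frac12$ for large $R$. Then $\LL+s\QQ-\lambda=(1+T)(\LL_0-\lambda)$ is invertible, and its inverse differs from $\GG_0$ by $-\GG_0T(1+T)^{-1}$. The norm of this difference from $L^1$ to $L^\infty$ is the maximum modulus of its continuous kernel $G^s-G_0$. Using \eqref{G0} with $k=0$, we get
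$$
|G^s-G_0|\le\frac CR\,\sup_x\int_a^b|G_0(x,t,\lambda)|\,p(t)\,dt\le\frac{C\eta(\sigma)}{R^n},
$$
where $\eta(\sigma)=\sup_{x\in[a,b]}\int_a^be^{-\sigma|x-t|}p(t)\,dt$. The function $\eta$ is bounded, and it tends to zero as $\sigma\to\infty$ by absolute continuity of the integral. For $z=Re^{i\phi}$ we have $|d\lambda|=nR^n\,d\phi$, and $\sigma\to\infty$ for each $\phi$ other than the two endpoint values. The bounded convergence theorem finishes the proof.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{sep}}\label{s3}

\subsection{Reduction to the operator $\LL_0$}

Let $u_0,\dots,u_{n-1}$ solve $(\ell+sq-\lambda)u=0$ with $u_k^{(j)}(a)=\delta_{jk}$. Put ${\bf U}=\big(U_j(u_k)\big)_{j,k}$ and $\Delta(s,\lambda)=\det{\bf U}$. The function $\Delta$ is entire. The zeros of $\Delta(s,\cdot)$ are the eigenvalues of $\LL+s\QQ$, and their orders are the algebraic multiplicities \cite[Ch.~I, \S2]{Nay}.

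\begin{lem}\label{jacobi}
If $\Delta(s,\lambda)\ne0$, then
$\displaystyle\ \frac{\partial_s\Delta}{\Delta}=\int_a^bq(t)\,G^s(t,t,\lambda)\,dt$.
\end{lem}

\begin{proof}
The function $\partial_su_k$ has zero Cauchy data at $a$ and solves $(\ell+sq-\lambda)u=-qu_k$. Let $g_k=(\LL+s\QQ-\lambda)^{-1}(qu_k)$. Then $\partial_su_k+g_k$ solves the homogeneous equation, so it equals $\sum_mu_mH_{mk}$ with $H_{mk}=g_k^{(m)}(a)$. Since $g_k$ satisfies \eqref{bc}, we get $\partial_s{\bf U}={\bf U}H$. By Jacobi's formula,
$$
\frac{\partial_s\Delta}\Delta=\tr H=\int_a^bq(t)\sum_{k=0}^{n-1}(\partial_x^kG^s)(a,t,\lambda)\,u_k(t)\,dt .
$$
The function $G^s(\cdot,t,\lambda)$ is continuous and solves the homogeneous equation on $[a,t]$. Hence the inner sum is its value at the point $t$.
\end{proof}

Let $R$ be large. By Lemma~\ref{pert} and the argument principle, the number of eigenvalues of $\LL+s\QQ$ in the disc $|\lambda|<R^n$ does not depend on $s\in[0,1]$. Let $\Sigma(s)$ be their sum, and let $\oint$ denote integration over $|\lambda|=R^n$. Integrating by parts, we find
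$$
\Sigma'(s)=\frac d{ds}\,\frac1{2\pi i}\oint\lambda\,\frac{\partial_\lambda\Delta}\Delta\,d\lambda
=\frac1{2\pi i}\oint\lambda\,\partial_\lambda\Big(\frac{\partial_s\Delta}\Delta\Big)d\lambda
=-\frac1{2\pi i}\oint\frac{\partial_s\Delta}\Delta\,d\lambda .
$$
Now integrate over $s\in[0,1]$ and apply Lemmas~\ref{jacobi} and~\ref{pert}:
\begin{equation}\label{linear}
\sum_{|\lambda_N|<R^n}(\mu_N-\lambda_N)=-\frac1{2\pi i}\oint\int_a^bq(x)\,G_0(x,x,\lambda)\,dx\,d\lambda+o(1).
\end{equation}

Lemma~\ref{pert} also applies to the family $\LL+\QQ-s\mq$. It shows that for large $R$ no eigenvalue crosses the circle when $q$ is replaced by $q-\mq$. This replacement therefore changes neither side of \eqref{mainform}, and from now on we assume $\mq=0$.

\subsection{Passage to the limit}

Substitute \eqref{green} into \eqref{linear}. The term $K(0)$ does not depend on $x$ and drops out. Since $d\lambda=nz^{n-1}dz$, the contribution of each of the two arcs $\gamma$ is
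\begin{equation}\label{arc}
-\frac1{2\pi}\sum_{\alpha,\beta=0}^{n-1}\rho^\alpha\int_\gamma M_{\beta\alpha}(z)J_{\beta\alpha}(z)\,dz,\qquad
J_{\beta\alpha}(z)=\int_a^bq(x)\,Y_{\beta\beta}(x)Z_{\alpha\alpha}(x)\,dx .
\end{equation}
As a function of $x$, the product $Y_{\beta\beta}Z_{\alpha\alpha}$ is a constant multiple of $e^{iz(\rho^\beta-\rho^\alpha)x}$. Hence $J_{\alpha\alpha}=0$, and Proposition~\ref{RL} gives, uniformly on $\gamma$,
\begin{equation}\label{J}
|J_{\beta\alpha}(z)|\le o(1)\cdot\max_{x\in[a,b]}|Y_{\beta\beta}(x)Z_{\alpha\alpha}(x)| .
\end{equation}
This maximum never exceeds $1$. So, by \eqref{M} and \eqref{jordan}, replacing $M$ with $\hat M$ changes \eqref{arc} by $o(1)$. If $\alpha,\beta<\nu$ or $\alpha,\beta\ge\nu$, then by \eqref{sigma} the maximum is at most $e^{-\sigma(b-a)}\le\eps(z)$. By \eqref{jordan} again, these terms tend to zero.

Let $\beta<\nu\le\alpha$. Then
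$$
\hat M_{\beta\alpha}=(\hW^{-1}\cA)_{\beta\alpha},\qquad
J_{\beta\alpha}=\int_a^bq(x)e^{i\zeta(x-a)}dx,\qquad \zeta=z(\rho^\beta-\rho^\alpha).
$$
By \eqref{sigma}, the point $\zeta$ runs over an arc of angle $\pi/n$ in the closed upper half-plane. Proposition~\ref{laplace} shows that the corresponding term of \eqref{arc} tends to
$$
-\frac1{2\pi}\cdot\frac{\rho^\alpha(\hW^{-1}\cA)_{\beta\alpha}}{\rho^\beta-\rho^\alpha}\cdot\Big(-\frac\pi n\,\psi_a(a+)\Big)
=\frac{\psi_a(a+)}{2n}\,\cP_{\alpha\beta}\,(\hW^{-1}\cA)_{\beta\alpha}.
$$
For $\alpha<\nu\le\beta$ we have
$$
\hat M_{\beta\alpha}=-(\hW^{-1}\cB)_{\beta\alpha},\qquad
J_{\beta\alpha}=\int_a^bq(x)e^{i\zeta(b-x)}dx,\qquad \zeta=-z(\rho^\beta-\rho^\alpha).
$$
The two new minus signs cancel, and Proposition~\ref{laplace}, applied to $q(a+b-x)$, gives the limit $\frac{\psi_b(b-)}{2n}\,\cQ_{\alpha\beta}(\hW^{-1}\cB)_{\beta\alpha}$. Summation over $\alpha$, $\beta$ and $\kappa$ proves \eqref{mainform}.

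\subsection{Linear algebra}

If $\omega^n=1$ and $\omega\ne1$, then $\sum_{k=0}^{n-1}\omega^k=0$ and $\sum_{k=0}^{n-1}k\omega^k=\frac n{\omega-1}$. Thus for all $\alpha$, $\beta$,
$$
\cC_{\alpha\beta}=\frac1n\sum_{k=0}^{n-1}\Big(k-\frac{n-1}2\Big)\rho^{k(\beta-\alpha)}.
$$
In other words, $\cC=\cF^{-1}\diag\big(k-\frac{n-1}2\big)\cF$, where $\cF_{k\beta}=\rho^{k\beta}$ is the Fourier matrix. The $j$-th rows of $\cA$ and $\cB$ are multiples of the $d_j$-th row of $\cF$. Therefore
\begin{equation}\label{intertwine}
\cA\cC=\Lambda\cA,\qquad \cB\cC=\Lambda\cB,\qquad \Lambda=\diag\Big(d_j-\frac{n-1}2\Big).
\end{equation}
Since $\cA\Pi=\hW\Pi$, we obtain
$$
\cA\cP=\cA\cC\Pi-\cA\Pi\cC\Pi=\Lambda\hW\Pi-\hW\,\Pi\cC\Pi .
$$
In the same way, $\cB\cQ=\Lambda\hW\Pi'-\hW\,\Pi'\cC\Pi'$. Multiply both identities by $\hW^{-1}$ and take traces. The diagonal of $\cC$ is zero, so
\begin{equation}\label{traces}
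\tr(\cP\hW^{-1}\cA)=\tr(\Lambda\cE),\qquad \tr(\cQ\hW^{-1}\cB)=\tr\big(\Lambda(I-\cE)\big).
\end{equation}
The sum of these numbers is $\tr\Lambda$, which is \eqref{sumcoeff}. Theorem~\ref{main} is proved.\hfill$\square$

\medskip
Formula \eqref{weights} is obtained by inserting \eqref{traces} into \eqref{mainform}. We have $\cE=\cA\Pi\hW^{-1}$ and $I-\cE=\cB\Pi'\hW^{-1}$. So $w_j=0$ whenever $a_j=0$, and $w_j=1$ whenever $b_j=0$. Also $\sum_jw_j=\frac12(\nu_1+\nu_2)=\frac n2$, which determines the remaining weight for odd $n$. This proves part~1 of Theorem~\ref{sep}. In part~2, $\hW=\diag(a_j)\,\cF\,(\Pi+\vartheta\Pi')$. Hence $\cE_{jj}=(\cF\Pi\cF^{-1})_{jj}=\nu/n$, and all $w_j$ equal $\frac12$. As $\tr\Lambda=0$, we get $\cS(q)=0$.\hfill$\square$

\section{Appendix}

The first fact is the Riemann--Lebesgue lemma for complex frequencies.

\begin{prop}\label{RL}
If $f\in L^1([a,b])$, then, as $|\zeta|\to\infty$ in $\mathbb C$,
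$$
\Big|\int_a^bf(x)e^{i\zeta x}dx\Big|\Big/\max_{x\in[a,b]}|e^{i\zeta x}|\to0 .
$$
\end{prop}

\begin{proof}
The ratio is at most $\|f\|_1$, and it is at most $2/|\zeta|$ if $f$ is the indicator of an interval. Step functions are dense in $L^1$.
\end{proof}

The second fact is the only place where the bounded variation hypothesis is used.

\begin{prop}\label{laplace}
Let $q\in L^1([a,b])$, $\mq=0$, and let $\psi_a$ be of bounded variation near $a$. Let $\Gamma_r$ be a counterclockwise arc of fixed angle $\theta$ on the half-circle $|\zeta|=r$, $\Im\zeta\ge0$. Then
$$
\int_{\Gamma_r}\int_a^bq(x)e^{i\zeta(x-a)}dx\,d\zeta\to-\theta\,\psi_a(a+),\qquad r\to\infty .
$$
\end{prop}

\begin{proof}
The function $\psi_a$ is locally absolutely continuous on $(a,b]$, so the hypothesis gives $\psi_a'\in L^1([a,b])$. Also $\psi_a(b)=0$ and $q=\psi_a+(x-a)\psi_a'$. Put $h(\zeta)=\int_a^b\psi_a'(x)e^{i\zeta(x-a)}dx$. Integrating the term with $\psi_a$ by parts, we get
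$$
\int_a^bq(x)e^{i\zeta(x-a)}dx=\frac{i\psi_a(a+)}\zeta+\frac{ih(\zeta)}\zeta-ih'(\zeta).
$$
The integral of the first summand over $\Gamma_r$ is $-\theta\psi_a(a+)$. The other two contribute at most $(\theta+2)\max_{\Gamma_r}|h|$ in modulus, and this tends to zero by Proposition~\ref{RL}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFK}
D. Burghelea, L. Friedlander, T. Kappeler, {\em On the determinant of elliptic boundary value problems on a line segment}, Proc. Amer. Math. Soc. {\bf 123} (1995), 3027--3038.

\bibitem{CP}
F. Calogero, A.M. Perelomov, {\em Some Diophantine relations involving circular functions of rational angles}, Linear Algebra Appl. {\bf 25} (1979), 91--94.

\bibitem{GN1}
E.D. Galkovskii, A.I. Nazarov, {\em A general trace formula for the differential operator on a segment with the last coefficient perturbed by a finite signed measure}, arXiv:1612.02410.

\bibitem{GN2}
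E.D. Galkovskii, A.I. Nazarov, {\em A trace formula for higher order ordinary differential operators}, Sb. Math. {\bf 212} (2021), N5, 676--697; arXiv:1905.08558.

\bibitem{GL}
I.M. Gelfand, B.M. Levitan, {\em On a simple identity for the eigenvalues of a second-order differential operator}, Dokl. Akad. Nauk SSSR {\bf 88} (1953), 593--596 (Russian).

\bibitem{Lax}
P.D. Lax, {\em Trace formulas for the Schroedinger operator}, Comm. Pure Appl. Math. {\bf 47} (1994), 503--512.

\bibitem{LT}
M. Lesch, J. Tolksdorf, {\em On the determinant of one-dimensional elliptic boundary value problems}, Comm. Math. Phys. {\bf 193} (1998), 643--660.

\bibitem{Nay}
M.A. Naimark, {\em Linear differential operators}, 2nd ed., Nauka, Moscow, 1969 (Russian); English transl. of the 1st ed., Part I, Harrap, 1967.

\bibitem{NSZ}
A.I. Nazarov, D.M. Stolyarov, P.B. Zatitskiy, {\em The Tamarkin equiconvergence theorem and a first-order trace formula for regular differential operators revisited}, J. Spectr. Theory {\bf 4} (2014), N2, 365--389; arXiv:1210.8097.

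\bibitem{SadPod}
V.A. Sadovnichii, V.E. Podolskii, {\em Traces of operators}, Russian Math. Surveys {\bf 61} (2006), N5, 885--953.

\bibitem{Sh}
R.F. Shevchenko, {\em On the trace of a differential operator}, Soviet Math. Dokl. {\bf 6} (1965), 1183--1186.

\end{thebibliography}
\end{document}
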